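\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{natbib}

\newcommand{\cf}{\mathcal{F}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\pro}{\mathrm{PRO}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bin}{\mathrm{bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp Bounds on the Value of Knowing the Arrival Order\\ under Downward-Closed Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic value of the order-competitive ratio for online Bayesian selection under downward-closed feasibility constraints. In this problem, $n$ elements with independent values from known distributions arrive one at a time, and a feasible subset of them must be chosen by irrevocable decisions. The order-competitive ratio compares an algorithm that does not know the arrival order with the best online algorithm that does.

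\citet{EG23} proved that this ratio is $O(\log\log n/\log n)$. They asked for its true value, and whether it coincides with the competitive ratio against the prophet, which \citet{Zha26} recently showed to be $\Theta(\log\log n/\log^2 n)$. We prove that both ratios equal
\[
(2+o(1))\cdot\frac{\ln\ln n}{\ln^2 n}.
\]
This improves the bound of Ezra and Garbuz by a factor of order $\log n$, and gives the leading constant of the downward-closed prophet inequality. We also find both ratios up to a factor of $1+o(1)$ for binary values and for every rank $r=\omega(\log n/\log\log n)$, and up to a constant factor for all smaller ranks.
\end{abstract}

\section{Introduction}
We consider prophet inequalities under general downward-closed constraints. In the classic problem \citep{KS77,SC84}, a decision-maker inspects independent random rewards in sequence and may keep one of them. In the combinatorial version she may keep any set of rewards from a given family of feasible sets. Each reward has to be taken or given up at the moment it is seen. The standard measure of performance is the competitive ratio, which compares her expected reward with that of a prophet who sees all the rewards before choosing.

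The competitive ratio charges the algorithm for two kinds of ignorance: it knows neither the future values nor the order in which the elements will come. To isolate the second kind, \citet{EFGT23} introduced the \emph{order-competitive ratio}, in which the prophet is replaced by the best online algorithm that is told the order in advance. This benchmark is weaker, and for a single choice it admits strictly better guarantees.

\citet{EG23} studied this measure in combinatorial settings. For downward-closed constraints on $n$ elements they proved an upper bound of $O(\log\log n/\log n)$, which at the time was also the best upper bound on the competitive ratio. They left open what the two ratios are and whether they are equal. The competitive ratio has since turned out to be much smaller. \citet{RS26} bounded it by $O((\log\log n/\log n)^2)$, and \citet{Zha26} proved that it is $\Theta(\log\log n/\log^2 n)$. Together, these results place the order-competitive ratio between $\Omega(\log\log n/\log^2 n)$ and $O(\log\log n/\log n)$.

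The question we address is how much the weaker benchmark helps in the worst case: by a logarithmic factor, by a constant factor, or asymptotically not at all.

\subsection{Our Contribution, Techniques, and Challenges}
We answer this question for general instances, for binary instances, and for instances of bounded rank. All ratios in this paper are at most $1$, so upper bounds are hardness results and lower bounds are algorithms.

We start with general instances, and recall the two kinds of hard instances that we build on.

\begin{example}[\citep{EG23}]\label{ex:tree}
The elements are the non-root vertices of a $k$-ary tree of depth $k$, and a feasible set lies on one root-to-leaf path. Each value is $1$ with probability $1/k$ and $0$ otherwise. The order secretly marks half of the children of a good vertex as good. Good subtrees arrive top-down and bad subtrees arrive bottom-up. An order-aware algorithm follows good vertices and collects $\Omega(k)$. An order-unaware algorithm soon selects a bad vertex and collects $O(1)$.
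\end{example}

\begin{example}[\citep{RS26,Zha26}]\label{ex:codes}
The elements form layers of growing size and shrinking value. A maximal feasible set makes a choice in every layer, and its elements in each layer carry an error-correcting encoding of its choices in the earlier layers. The layers arrive from last to first. An algorithm that takes many small values thereby fixes its choices among the large values before it has seen them.
\end{example}

Example~\ref{ex:tree} is binary, and binary instances cannot give a gap larger than $O(\log n/\log\log n)$ \citep{Zha26}. The analysis of Example~\ref{ex:codes} uses a single known order, so it does not separate order-aware from order-unaware algorithms. Our first result is that ignorance of the order alone can cost as much as ignorance of the whole future, including the leading constant.

\paragraph*{Result A (Theorems~\ref{thm:hard} and~\ref{thm:alg}):} For downward-closed constraints on $n$ elements, the optimal order-competitive ratio and the optimal competitive ratio are both $(2+o(1))\frac{\ln\ln n}{\ln^2 n}$.
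\medskip

For the upper bound, we combine the secret marking of Example~\ref{ex:tree} with the encoding of earlier choices from Example~\ref{ex:codes}. The elements are divided into positions $1,\ldots,m$, and a feasible set has at most one element in each position. There are three difficulties.

The first is to hide the order cheaply. In Example~\ref{ex:tree} an element records its entire path, which limits the depth to $O(\log n)$, whereas we need $m=n^{1-o(1)}$. We give each position one secret bit, and each element a guess for this bit and a short \emph{tag}, which is one symbol of a tree code applied to the earlier bits. Elements with the correct tag arrive first, in increasing order of position. All other elements follow in decreasing order. An order-aware algorithm obtains almost all of the prophet's value in the first phase. For an order-unaware algorithm, a single wrong guess makes almost all of the rest of that phase infeasible.

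The second difficulty is to lose no constant factor in the encoding. Position $j$ can afford about $n/j$ elements, so an element there can carry about $\log(n/j)$ bits. If each earlier choice takes $\log\log n$ bits, one selection at position $j$ can reveal a fraction $w_j\approx\frac{\log(n/j)}{j\log\log n}$ of the earlier choices. We use $w_j$ as the value at position $j$, and construct a tree code in which any set of positions of total weight slightly above $1$ determines everything that precedes it. The second phase then yields at most $1+o(1)$, while $\sum_j w_j\approx\frac{\ln^2 n}{2\ln\ln n}$.

The third difficulty is that a choice does not fit in $\log\log n$ bits. Nonzero values must have probability at most about $1/\log^2 n$, since otherwise a fixed feasible set would do too well. A choice therefore takes at least about $2\log\log n$ bits, and encoding all of them would lose a factor of $2$. We encode only $(1+o(1))\log\log n$ bits of each choice right away. The other bits are encoded only at positions that are larger by a polylogarithmic factor, where their cost is negligible.

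For the lower bound, we use the exponential moment of the prophet's value as a potential. This quantity and its one-step recurrence are due to \citet{Zha26}. We analyze an explicit rule for this potential with no constant-factor loss, and show that its guarantee improves when the prophet selects many elements. Integrating over value thresholds leads to the same sum $\sum_j w_j$.

\medskip
Our second setting is binary values. Here the order of magnitude of both ratios follows from \citet{EG23} and \citet{Zha26}, and we supply the constant.

\paragraph*{Result B (Theorems~\ref{thm:hard} and~\ref{thm:alg}):} For binary instances, both ratios are $(1+o(1))\frac{\ln\ln n}{\ln n}$. The upper bound holds even for identically distributed values.
\medskip

Our third setting is constraints of rank at most $r$, for which \citet{Rub16} proved a guarantee of $\Omega(1/(\log n\log r))$. Let $\kappa=\ln n/\ln\ln n$.

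\paragraph*{Result C (Theorems~\ref{thm:hard} and~\ref{thm:alg}):} If $r/\kappa\to\infty$, both ratios are $(1+o(1))\frac{\ln\ln n}{\ln(r/\kappa)\ln(n/\sqrt r)}$. If $r=O(\kappa)$, both are $\Theta(1/r)$.
\medskip

The upper bounds in all three results come from one construction, with different weights $w_j$.

\subsection{Further Related Work}
\paragraph*{Online benchmarks.}
Approximating the best online algorithm was studied by \citet{NSS18} and \citet{PPSW21}, among others. For a single choice, the best deterministic order-competitive ratio is the inverse of the golden ratio \citep{EFGT23}, and the best randomized one lies between $0.732$ and $0.829$ \citep{CST24}. \citet{STW25} beat $1/2$ against the online optimum for stochastic matching with an unknown order.

\paragraph*{Downward-closed constraints.}
The bound of $O(\log\log n/\log n)$ against the prophet goes back to \citet{BIK07}, and the first polylogarithmic guarantees are due to \citet{Rub16}, who also reduced general values to binary ones. \citet{RS26} explain the hardness of Example~\ref{ex:codes} by the principle that large decisions should be made first. The first phase of our orders obeys this principle and the second phase reverses it. \citet{ZZ26} give tight bounds in terms of the number of maximal feasible sets.

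\paragraph*{Codes.}
Tree codes were introduced by \citet{Sch96}, and \citet{RS26} use a variant of them in their lower bound for stochastic probing. Our tree code divides each symbol among erasure codes for different blocks of the message, as in priority encoding transmission \citep{ABELS96}. Encoding a longer prefix of each choice in more distant layers appears in the prophet secretary construction of \citet{Zha26}.

\section{Model}
An instance is a triple $\inst=(E,\mathcal D,\cf)$. Each element $e\in E$ has a nonnegative value $v_e$ of finite mean, drawn independently from a distribution $D_e\in\mathcal D$. The family $\cf\subseteq 2^E$ of feasible sets is nonempty and \emph{downward-closed}, that is, closed under taking subsets. Its \emph{rank} is the largest size of a feasible set. The instance is \emph{binary} if all values lie in $\bits$. The prophet's value is $\pro=\Ex[\max_{S\in\cf}\sum_{e\in S}v_e]$, and we assume that it is positive.

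The elements arrive in an order $\pi$ that is fixed before the values are drawn. An algorithm knows the instance and may be randomized. When an element arrives, the algorithm sees its identity and value, and irrevocably selects or discards it, keeping the selected set feasible. An \emph{order-aware} algorithm is given $\pi$ in advance, and an \emph{order-unaware} algorithm is not. We write $\alg(\pi)$ for the expected total value that $\alg$ selects under $\pi$, and $\opt(\pi)$ for the largest such value of an order-aware algorithm. The order-competitive ratio and the competitive ratio of an order-unaware algorithm are
\[
\rho(\inst,\alg)=\min_\pi\frac{\alg(\pi)}{\opt(\pi)}
\qquad\text{and}\qquad
\xi(\inst,\alg)=\min_\pi\frac{\alg(\pi)}{\pro}.
\]

Let $\rho(n,r)=\inf_\inst\sup_\alg\rho(\inst,\alg)$, where $\inst$ ranges over instances with $n$ elements and rank at most $r$, and $\alg$ ranges over order-unaware algorithms. Let $\rho_\bin(n)$ be the same quantity for binary instances of any rank, and define $\xi(n,r)$ and $\xi_\bin(n)$ likewise. Since $\opt(\pi)\le\pro$,
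\begin{equation}\label{eq:compare}
\xi(n,r)\le\rho(n,r)\qquad\text{and}\qquad\xi_\bin(n)\le\rho_\bin(n).
\end{equation}
It therefore suffices to bound $\rho$ from above and $\xi$ from below.

We write $[j]=\{1,\ldots,j\}$, and use $\log$ for base $2$ and $\ln$ for base $\eu$. Asymptotic notation refers to $n\to\infty$, and we assume throughout that $n$ is large enough. We put
\[
\kappa=\frac{\ln n}{\ln\ln n}
\qquad\text{and}\qquad
\Gamma(n,r)=\frac{\ln(r/\kappa)\cdot\ln(n/\sqrt r)}{\ln\ln n}.
\]
Note that $\Gamma(n,n)=(1-o(1))\frac{\ln^2 n}{2\ln\ln n}$, so Result A is the case $r=n$ of Result C.

\section{Upper Bound on the Order-Competitive Ratio}
In this section we prove the hardness part of all three results.

\begin{theorem}\label{thm:hard}
Let $r=r(n)\in[n]$.
\begin{enumerate}
\item If $r/\kappa\to\infty$, then $\rho(n,r)\le(1+o(1))/\Gamma(n,r)$. In particular, $\rho(n,n)\le(2+o(1))\frac{\ln\ln n}{\ln^2n}$.
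\item If $r=O(\kappa)$, then $\rho(n,r)=O(1/r)$.
\item $\rho_\bin(n)\le(1+o(1))/\kappa$, even for identically distributed values.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h=\lceil\log\log n\rceil$, $K=2^h$ and $T=K^3$, so that $\log n\le K<2\log n$. Define
\[
\bar w(u)=\frac{\log(n/u)-\sqrt K}{(h+3\sqrt h)\,u}\qquad(u\ge1).
\]
This function is decreasing wherever it is positive. Call a sequence of weights $w_1,\ldots,w_m$ \emph{admissible} if $0<w_j\le\bar w(j)$ for every \emph{position} $j\in[m]$. For a set $P$ of real numbers, let $w(P)=\sum_{j\in P\cap[m]}w_j$. Let $V=w([m])$ and $w_{\max}=\max_jw_j$.

For every admissible sequence we construct an instance $\inst$ with $n$ elements and rank $m$, in which every order-unaware algorithm satisfies
\begin{equation}\label{eq:goal}
\rho(\inst,\alg)\le\frac{1+3w_{\max}+o(1)}{(1-\eu^{-h})\,V},
\end{equation}
where the $o(1)$ term depends only on $n$. We choose the weights at the end of the proof.

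Fix an admissible sequence. Then $m<n\le2^K$, and
\begin{equation}\label{eq:weights}
w_j\le\frac K{hj},\qquad w([a,2a))\le\frac Kh\ \text{ for every real }a>0,\qquad V\le\frac{K^2}h.
\end{equation}
The second bound holds because $[a,2a)$ contains at most $\lceil a\rceil$ integers, each at least $\lceil a\rceil$. The third follows by covering $[m]$ with $K$ such intervals.

\paragraph*{The codes.}
We need two codes, and both are built from the following claim.

\begin{claim}\label{cl:hash}
Let $J$ be a finite set and let $d,b$ be positive integers. For each $j\in J$, let $C_j\subseteq[d]$, and let $a_j$ be a positive integer with $6|J|a_j\le2^bd$. Then there are maps $H_j:\bits^d\to\bits^{a_j+b}$ such that $H_j(z)$ depends only on $z|_{C_j}$, and for all $z,z'\in\bits^d$,
\[
\sum_{j\in J:\ z|_{C_j}\ne z'|_{C_j},\ H_j(z)=H_j(z')}a_j<d.
\]
\end{claim}
\begin{proof}
Let each $H_j$ be an independent, uniformly random $\mathbb F_2$-linear function of $z|_{C_j}$. If the conclusion fails, then there are a vector $u=z-z'$ and a set $P\subseteq J$ with $\sum_{j\in P}a_j\ge d$, such that $u|_{C_j}\ne0$ and $H_j(u)=0$ for every $j\in P$. For fixed $u$ and $P$, this has probability at most $2^{-d-b|P|}$.

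By the assumption on $a_j$, the size $k$ of such a set $P$ is at least $6|J|2^{-b}$. Hence there are at most $(\eu|J|/k)^k\le(\eu2^b/6)^k$ such sets of size $k$. A union bound over these sets and the $2^d$ vectors $u$ bounds the probability of failure by $\sum_{k\ge1}(\eu/6)^k<1$.
\end{proof}

In the next two claims, $s\in[3h]$, and $z,z'$ range over strings of $m$ symbols from $\bits^s$. We set $z_i=0^s$ for $i>m$. The first code has very short symbols, but it detects a difference only after a long delay.

\begin{claim}\label{cl:delay}
There are maps $F_1,\ldots,F_m$ with outputs of $4h+1$ bits, such that $F_j(z)$ depends only on the symbols $z_i$ with $i\le j/T$, and whenever $z_i\ne z'_i$,
\[
w(\{j\ge Ti: F_j(z)=F_j(z')\})\le6/K.
\]
\end{claim}
\begin{proof}
For $j<T$, let $F_j$ be constant. The other positions are partitioned into at most $K$ nonempty sets $J_t=[2^tT,2^{t+1}T)\cap[m]$ with $t\ge0$. For each of them, apply Claim~\ref{cl:hash} to the $d=s2^{t+1}$ bits of the first $2^{t+1}$ symbols, with $J=J_t$, $a_j=1$ and $b=4h$. Here $C_j$ consists of the bits of the symbols $z_i$ with $i\le j/T$. The hypothesis holds since $6|J_t|\le6\cdot2^tK^3\le K^4d$. Let $F_j=H_j$.

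Suppose that $z_i\ne z'_i$. For every $j\ge Ti$ the two strings differ on $C_j$. So in each $J_t$, fewer than $d\le3h2^{t+1}$ positions $j\ge Ti$ satisfy $F_j(z)=F_j(z')$. Each has weight at most $K/(h2^tT)$, so together they weigh at most $6/K^2$. Summing over $t$ proves the claim.
\end{proof}

The second code has no delay. The factor $1+1/h$ in its length is what allows a sharp constant.

\begin{claim}\label{cl:tree}
For every $\theta\in[1/h,1]$ there are maps $G_1,\ldots,G_m$, such that $G_j(z)$ depends only on $z_1,\ldots,z_{j-1}$ and has a fixed length of at most $(1+1/h)\,sjw_j/\theta+O(h^3)$ bits, and whenever $z_i\ne z'_i$,
\[
w(\{j>i: G_j(z)=G_j(z')\})\le\theta+6/K.
\]
\end{claim}
\begin{proof}
Let $\gamma=1+1/h$. For an integer $t\ge0$, let the \emph{block} $I_t$ be the set of integers in $[\gamma^t,\gamma^{t+1})$, and let $J_t=[\gamma^t,T\gamma^{t+1})\cap[m]$. We use only the blocks that meet $[m]$. Each of them has size at least $\max\{1,\lfloor\gamma^t/h\rfloor\}\ge\gamma^t/(2h)$.

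For each such block, apply Claim~\ref{cl:hash} to the $d=s|I_t|$ bits of the symbols in $I_t$, with $J=J_t$, $a_j=\lceil dw_j/\theta\rceil$ and $b=5h$. Here $C_j$ consists of the bits of the symbols $z_i$ with $i\in I_t$ and $i<j$. By \eqref{eq:weights} and $\theta\ge1/h$, every $j\in J_t$ satisfies
\[
\frac{6|J_t|a_j}d\le12T\gamma^t\left(\frac{w_j}\theta+\frac1d\right)\le12T(K+2h)\le K^5=2^b,
\]
so the hypothesis holds. Call the resulting maps $H^t_j$. Let $G_j$ be the concatenation of the map $F_j$ from Claim~\ref{cl:delay} and all maps $H^t_j$ with $j\in J_t$.

We first bound the length. If $j\in J_t$, then $j/(T\gamma)<\gamma^t\le j$. Since $\gamma^h\ge2$, this holds for at most $3h^2+1$ values of $t$. The corresponding blocks are disjoint subsets of $[1,\gamma j)$, and $H^t_j$ has at most $s|I_t|w_j/\theta+5h+1$ bits. Thus $G_j$ has at most $\gamma sjw_j/\theta+O(h^3)$ bits.

Now suppose that $z_i\ne z'_i$, where $i\in I_t$. Let $P$ be the set of positions $j$ with $i<j<Ti$ and $G_j(z)=G_j(z')$. Then $P\subseteq J_t$, and the two strings differ on $C_j$ for every $j\in P$. Claim~\ref{cl:hash} gives $d\,w(P)/\theta\le\sum_{j\in P}a_j<d$, so $w(P)<\theta$. The positions $j\ge Ti$ add at most $6/K$ by Claim~\ref{cl:delay}.
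\end{proof}

\paragraph*{The instance.}
A maximal feasible set will be indexed by a string of \emph{choices} $x\in(\bits^{3h})^m$ and a string of \emph{colors} $c\in\bits^m$. Let $\beta=h+\lceil\sqrt h\rceil$. The \emph{head} $\hat x_j$ of a choice $x_j$ consists of its first $\beta$ bits, and we write $\hat x=(\hat x_1,\ldots,\hat x_m)$. Fix three codes:
\begin{itemize}
\item the \emph{tag} $\tau_j(c)$, given by Claim~\ref{cl:tree} with $s=1$ and $\theta=1/\sqrt h$;
\item the \emph{label} $\lambda_j(\hat x)$, given by Claim~\ref{cl:tree} with $s=\beta$ and $\theta=1$;
\item the \emph{checksum} $\varphi_j(x)$, given by Claim~\ref{cl:delay} with $s=3h$.
\end{itemize}
The elements at position $j$ are all the tuples $(j,\sigma,g,\tau,\lambda,\varphi)$, where $\sigma\in\bits^{3h}$ is a choice, $g\in\bits$ is a color, and $\tau,\lambda,\varphi$ are arbitrary strings of the output lengths of $\tau_j,\lambda_j,\varphi_j$. The last five fields have total length at most
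\[
(1+1/h)(\beta+\sqrt h)\,jw_j+O(h^3)\le(h+3\sqrt h)\,jw_j+O(h^3)\le\log(n/j)-\sqrt K+O(h^3).
\]
Hence the number of elements is at most $n(1+\ln n)2^{-\sqrt K+O(h^3)}\le n$. Let
\[
S(x,c)=\left\{\big(j,x_j,c_j,\tau_j(c),\lambda_j(\hat x),\varphi_j(x)\big): j\in[m]\right\},
\]
and let $\cf$ consist of all subsets of the sets $S(x,c)$. This family is downward-closed and has rank $m$.

An element at position $j$ has \emph{weight} $w_j$. Its value is $w_j$ with probability $p=h/K^3$, and $0$ otherwise. To reach exactly $n$ elements, we add dummy elements that lie in no feasible set and have the distribution of position $1$. They always arrive last, and we ignore them.

\paragraph*{The arrival orders.}
For each $c\in\bits^m$, the order $\pi_c$ has two phases.
\begin{itemize}
\item In Phase 1, for $j=1,\ldots,m$, the elements at position $j$ whose tag is $\tau_j(c)$ arrive.
\item In Phase 2, for $j=m,\ldots,1$, the remaining elements at position $j$ arrive.
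\end{itemize}
Within a position and a phase, the order is lexicographic. We first bound the benchmark from below.

\begin{claim}\label{cl:aware}
For every $c$, it holds that $(1-\eu^{-h})V\le\opt(\pi_c)\le\pro\le V$.
\end{claim}
\begin{proof}
Every feasible set has weight at most $V$, so $\pro\le V$. An algorithm designed for $\pi_c$ may use $c$. It builds a string $x$ during Phase 1 as follows. On reaching position $j$ it has fixed $x_1,\ldots,x_{j-1}$, which determine $\lambda_j(\hat x)$ and $\varphi_j(x)$. The $K^3$ elements
\[
\big(j,\sigma,c_j,\tau_j(c),\lambda_j(\hat x),\varphi_j(x)\big),\qquad\sigma\in\bits^{3h},
\]
all arrive in Phase 1. The algorithm selects the first of them that has a nonzero value, and sets $x_j$ to its choice $\sigma$. If there is none, it sets $x_j=0^{3h}$. The selected set is contained in $S(x,c)$, and position $j$ contributes $w_j$ with probability $1-(1-p)^{K^3}\ge1-\eu^{-h}$.
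\end{proof}

We next bound what an order-unaware algorithm gains in each phase.

\begin{claim}\label{cl:phase1}
Let $c$ be uniformly random. The expected value that an order-unaware algorithm selects in Phase 1 of $\pi_c$ is at most $2w_{\max}+1/\sqrt h+6/K$.
\end{claim}
\begin{proof}
Call a Phase 1 selection at position $j$ \emph{wrong} if its color differs from $c_j$. Let $B_j$ be the event that the algorithm makes a Phase 1 selection at position $j$ and has made no wrong selection before it.

The sequence of Phase 1 arrivals at positions $1,\ldots,j$ depends only on $c_1,\ldots,c_{j-1}$. So $B_j$ and the color selected at position $j$ are determined by $c_1,\ldots,c_{j-1}$, the values, and the algorithm's randomness. The bit $c_j$ is independent of all of these. Hence the event that $B_j$ occurs and the selection at $j$ is wrong has probability $\Pr[B_j]/2$. These events are disjoint for different $j$, so $\sum_j\Pr[B_j]\le2$. The selections that are not preceded by a wrong one therefore have expected weight at most $2w_{\max}$.

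Suppose that the first wrong selection is at position $i$. The final selected set lies in some $S(x',c')$, and $c'_i\ne c_i$. A later Phase 1 selection is at a position $j>i$. Its tag equals $\tau_j(c)$ because it arrives in Phase 1, and equals $\tau_j(c')$ because it lies in $S(x',c')$. By Claim~\ref{cl:tree}, these selections have total weight at most $1/\sqrt h+6/K$.
\end{proof}

\begin{claim}\label{cl:phase2}
For every fixed $c$, the expected value that any online algorithm selects in Phase 2 of $\pi_c$ is at most $1+w_{\max}+7/K+3h2^{-\sqrt h}$.
\end{claim}
\begin{proof}
Consider the first moment at which the total weight of the Phase 2 selections exceeds $1+6/K$. The value selected in Phase 2 up to and including this moment, or in the whole phase if there is no such moment, is at most $1+6/K+w_{\max}$.

Suppose that the moment occurs, and condition on the history up to it. Let $W$ be the set of Phase 2 selections so far, and let $j^*$ be the position of the last one. All elements of $W$ are at positions at least $j^*$, and all future selections are at positions below $j^*$.

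Let $S(x,c')$ and $S(x',c'')$ be any two maximal sets that contain $W$. Their tags, labels and checksums agree on the positions of $W$, which have total weight above $1+6/K$. By Claims~\ref{cl:delay} and~\ref{cl:tree},
\[
c'_i=c''_i\ \text{ and }\ \hat x_i=\hat x'_i\quad\text{for all }i<j^*,
\qquad\qquad
x_i=x'_i\quad\text{for all }i\le j^*/T.
\]
Consequently, at every position $j<j^*$ the elements of the two sets have the same color, tag, label and head. They also have the same checksum, since $\varphi_j$ reads only the choices at positions $i\le j/T$. They can differ only in the last $3h-\beta$ bits of the choice, and if $j\le j^*/T$ they are equal.

Thus at most $2^{3h-\beta}$ elements at each position $j<j^*$ can be added to $W$, and at most one if $j\le j^*/T$. Those among them that are still to arrive have values independent of the history. The interval $(j^*/T,j^*)$ is covered by $3h$ intervals of the form $[a,2a)$, so by \eqref{eq:weights} it has weight at most $3K$. The expected value of the future selections is therefore at most
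\[
pV+p\,2^{3h-\beta}\cdot3K\le\frac1K+3h2^{-\sqrt h}.\qedhere
\]
\end{proof}

By Claims~\ref{cl:phase1} and~\ref{cl:phase2}, every order-unaware algorithm has $\Ex_c[\alg(\pi_c)]\le1+3w_{\max}+o(1)$, so the same bound holds for some fixed $c$. Together with Claim~\ref{cl:aware}, this proves \eqref{eq:goal}.

\paragraph*{The weights.}
For part 1, let
\[
\delta=\frac1{\ln(r/\kappa)},\qquad
m=\left\lfloor\min\{r,\,n2^{-2\sqrt K}\}\right\rfloor,\qquad
w_j=\min\{\delta,\bar w(j)\}.
\]
This sequence is admissible, and $w_{\max}\le\delta=o(1)$. Since $\bar w(j)\le\frac{\log n}{j\log\log n}\le\kappa/j$, we have $w_j=\bar w(j)$ for all $j\ge j_0$, where $j_0=\lceil\kappa/\delta\rceil$.

We have $\ln(j_0/\kappa)\le\ln(2/\delta)=o(\ln(r/\kappa))$. Also, $m=r$ unless $r>n2^{-2\sqrt K}$, and in that case $\ln(r/m)=O(\sqrt K)=o(\ln(r/\kappa))$. Hence $\ln(m/j_0)=(1-o(1))\ln(r/\kappa)$, and in particular $j_0<m$. Using $m\le r$ and $j_0\le\ln^2n$, we get
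\[
V\ge\int_{j_0}^m\bar w(u)\,du
=\ln\frac m{j_0}\cdot\frac{\log(n/\sqrt{mj_0})-\sqrt K}{h+3\sqrt h}
\ge(1-o(1))\,\Gamma(n,r).
\]
Part 1 now follows from \eqref{eq:goal}.

For part 2, let $m=\min\{r,\lfloor\kappa/2\rfloor\}$ and $w_j=1$ for all $j$. This sequence is admissible because $\bar w(\kappa/2)=2-o(1)$. The right-hand side of \eqref{eq:goal} is $(4+o(1))/m=O(1/r)$.

For part 3, let $m=K$ and $w_j=\bar w(K)$ for all $j$. Then $V=(1-o(1))\kappa$ and $w_{\max}=V/K=o(1)$. All values have the same distribution, and dividing them by $\bar w(K)$ makes the instance binary without changing any ratio. Applying \eqref{eq:goal} completes the proof.
\end{proof}

\begin{remark}
The proof of Claim~\ref{cl:phase2} also applies to the order in which all elements arrive by decreasing position, even if the algorithm knows this order. Since $\pro\ge(1-\eu^{-h})V$, the bounds of Theorem~\ref{thm:hard} hold for order-aware algorithms against the prophet as well. So on a single instance, the full gap occurs between the prophet and order-aware algorithms, and also between order-aware and order-unaware algorithms.
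\end{remark}

\section{Lower Bound on the Competitive Ratio}
In this section we show that order-unaware algorithms match Theorem~\ref{thm:hard}, even against the prophet. By \eqref{eq:compare}, the two theorems together give Results A, B and C.

\begin{theorem}\label{thm:alg}
Let $r=r(n)\in[n]$.
\begin{enumerate}
\item If $r/\kappa\to\infty$, then $\xi(n,r)\ge(1-o(1))/\Gamma(n,r)$. In particular, $\xi(n,n)\ge(2-o(1))\frac{\ln\ln n}{\ln^2n}$.
\item For every $r$, it holds that $\xi(n,r)\ge1/(r+1)$.
\item $\xi_\bin(n)\ge(1-o(1))/\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an instance and delete the elements that lie in no feasible set. At most $n$ elements remain, and every singleton is feasible. Let $A=\sup_\alg\min_\pi\alg(\pi)$, where the supremum is over order-unaware algorithms. We need to bound $\pro$ in terms of $A$.

For $t\ge0$, let $R_t=\{e:v_e>t\}$ and $\mu(t)=\Ex[\max_{S\in\cf}|S\cap R_t|]$. Every set $S$ satisfies $\sum_{e\in S}v_e=\int_0^\infty|S\cap R_t|\,dt$, and so
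\begin{equation}\label{eq:layer}
\pro\le\int_0^\infty\mu(t)\,dt.
\end{equation}
We first treat a single threshold. Inequality \eqref{eq:rec} below is the recurrence of \citet{Zha26}.

\begin{claim}\label{cl:potential}
Fix $t\ge0$ and $\Lambda>0$, and let $p_e=\Pr[v_e>t]$. There is an order-unaware algorithm that selects only elements of $R_t$, and whose expected number of selections under every order is at least
\[
\frac{\ln(1+\Lambda)}\Lambda\,\mu(t)-\eu^{-\Lambda}\sum_{e}p_e.
\]
\end{claim}
\begin{proof}
We write $W+e$ for $W\cup\{e\}$. For disjoint $W,X\subseteq E$, let $f(W,X)=\max\{|Y|:Y\subseteq X,\ W\cup Y\in\cf\}$, which is $-\infty$ if $W\notin\cf$. For disjoint $W,U\subseteq E$, let
\[
Z(W,U)=\Ex\left[(1+\Lambda)^{f(W,\,R_t\cap U)}\right].
\]
Then $Z(W,U)\ge1$ if $W\in\cf$, and $Z(W,U)=0$ otherwise.

Suppose that $e$ arrives, that $W$ is the set selected so far, and that $U$ is the set of elements that will arrive after $e$. The algorithm knows the set $U$, although not its order. It computes $q=Z(W+e,U)/Z(W,U)$, which lies in $[0,1]$ because $\cf$ is downward-closed. It selects $e$ if and only if $v_e>t$ and $q\ge\eu^{-\Lambda}$. The selected set stays feasible, since $q>0$ implies $W+e\in\cf$.

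For $X\subseteq U$ we have $f(W,X+e)=\max\{f(W,X),\,1+f(W+e,X)\}$ and $f(W+e,X)\le f(W,X)$. It follows that
\[
(1+\Lambda)^{f(W,X+e)}\le(1+\Lambda)^{f(W,X)}+\Lambda(1+\Lambda)^{f(W+e,X)}.
\]
Since $v_e$ is independent of the values in $U$, taking expectations gives
\begin{equation}\label{eq:rec}
Z(W,U+e)\le Z(W,U)+p_e\Lambda\,Z(W+e,U)=(1+p_e\Lambda q)\,Z(W,U).
\end{equation}

Let the potential at any time be $\ln Z$, evaluated at the selected set and the set of elements yet to arrive. By Jensen's inequality it starts at $\ln Z(\emptyset,E)\ge\mu(t)\ln(1+\Lambda)$, and it ends at $0$. Condition on the history before $e$ arrives, which determines $q$. If $q<\eu^{-\Lambda}$, then by \eqref{eq:rec} the potential drops by at most $p_e\Lambda\eu^{-\Lambda}$. If $q\ge\eu^{-\Lambda}$, then $e$ is selected with probability $p_e$, and the expected drop is at most
\[
p_e(\Lambda q-\ln q)\le p_e(\Lambda+\Lambda\eu^{-\Lambda}).
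\]
The inequality holds because $\Lambda q-\ln q$ is convex, so its maximum on $[\eu^{-\Lambda},1]$ is at an endpoint.

In both cases, the expected drop is at most $\Lambda$ times the probability of selecting $e$, plus $p_e\Lambda\eu^{-\Lambda}$. Summing over all elements and dividing by $\Lambda$ proves the claim.
\end{proof}

We use Claim~\ref{cl:potential} with $\Lambda=\ln(n/u)+\kappa$, where $u\in[1,n]$. For these values $\Lambda\eu^{-\kappa}\le2\eu^{-\kappa}\ln n\le1$, and hence
\begin{equation}\label{eq:lambda}
\frac{\ln(1+\Lambda)}\Lambda-\eu^{-\kappa}\ge\frac{\ln\kappa-1}{\ln(n/u)+\kappa}.
\end{equation}
For a binary instance take $t=0$ and $u=1$. Then $\mu(0)=\pro$, and $\sum_ep_e\le n\cdot\pro$ because singletons are feasible. Claim~\ref{cl:potential} and \eqref{eq:lambda} give $A\ge\frac{\ln\kappa-1}{\ln n+\kappa}\,\pro$, which proves part 3.

For general values we split the integrand of \eqref{eq:layer} at height $\kappa$, and bound the two pieces separately.

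\begin{claim}\label{cl:high}
If $r\ge\kappa$, then
\[
\int_0^\infty(\mu(t)-\kappa)^+\,dt\le A\cdot\frac{\ln(r/\kappa)\,\big(\ln(n/\sqrt r)+\kappa\big)}{\ln\kappa-1}.
\]
\end{claim}
\begin{proof}
Let $u\in[\kappa,r]$ and suppose that $\mu(t)\ge u$. Apply Claim~\ref{cl:potential} with $\Lambda=\ln(n/u)+\kappa$. Every selected element has value above $t$, and $\eu^{-\Lambda}\sum_ep_e\le u\eu^{-\kappa}$. By \eqref{eq:lambda},
\[
A\ge tu\cdot\frac{\ln\kappa-1}{\ln(n/u)+\kappa}.
\]
This bounds every $t$ with $\mu(t)\ge u$ from above, and so it bounds the measure of the set of these $t$. Since $\mu(t)\le r$ for all $t$,
\[
\int_0^\infty(\mu(t)-\kappa)^+\,dt
=\int_\kappa^r\big|\{t\ge0:\mu(t)\ge u\}\big|\,du
\le\frac A{\ln\kappa-1}\int_\kappa^r\frac{\ln(n/u)+\kappa}u\,du.
\]
The last integral equals $\ln(r/\kappa)\big(\ln(n/\sqrt{r\kappa})+\kappa\big)$, and the claim follows.
\end{proof}

The other piece is handled by the classic single-threshold argument \citep{SC84}.

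\begin{claim}\label{cl:low}
For every $u>0$, it holds that $\int_0^\infty\min\{\mu(t),u\}\,dt\le(u+1)A$.
\end{claim}
\begin{proof}
The function $t\mapsto\sum_e\Ex[(v_e-t)^+]$ is continuous, nonnegative and nonincreasing, so it has a fixed point $t_0\ge0$. Consider the algorithm that selects only the first element whose value exceeds $t_0$, and let $\alpha$ be the probability that there is no such element. Under every order, each element $e$ is reached with no earlier selection with probability at least $\alpha$, independently of $v_e$. Hence
\[
A\ge(1-\alpha)t_0+\alpha\sum_e\Ex[(v_e-t_0)^+]=t_0.
\]
On the other hand, $\mu(t)\le\sum_e\Pr[v_e>t]$, and so
\[
\int_0^\infty\min\{\mu(t),u\}\,dt\le ut_0+\sum_e\Ex[(v_e-t_0)^+]=(u+1)t_0.\qedhere
\]
\end{proof}

Part 2 follows from \eqref{eq:layer} and Claim~\ref{cl:low} with $u=r$. For part 1, we combine \eqref{eq:layer}, Claim~\ref{cl:high}, and Claim~\ref{cl:low} with $u=\kappa$, and get
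\[
\frac\pro A\le\kappa+1+\frac{\ln(r/\kappa)\,\big(\ln(n/\sqrt r)+\kappa\big)}{\ln\kappa-1}.
\]
Since $\ln(n/\sqrt r)\ge\frac12\ln n$ and $\ln\kappa=(1-o(1))\ln\ln n$, the last term is $(1+o(1))\Gamma(n,r)$. Moreover, $\Gamma(n,r)\ge\frac\kappa2\ln(r/\kappa)$, so $\kappa+1=o(\Gamma(n,r))$ when $r/\kappa\to\infty$. This completes the proof.
\end{proof}

\section{Open Problems}
We have shown that for downward-closed constraints, the worst-case order-competitive ratio and competitive ratio agree up to a factor of $1+o(1)$ whenever the rank bound is $\omega(\log n/\log\log n)$. For smaller ranks we determine them only up to a constant factor. They differ at rank $1$ \citep{EFGT23}, and it would be interesting to know for which ranks a constant-factor separation persists.

Our hardest instances use a different distribution at each position. What are the two ratios when the values are identically distributed but not binary? Finally, our construction relies on feasible sets defined by codes, and it does not address the other question of \citet{EG23}, on beating an order-competitive ratio of $1/2$ for structured constraints such as matroids.

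\begin{thebibliography}{99}

\bibitem[Albanese et~al.(1996)]{ABELS96}
A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby, and M.~Sudan.
Priority encoding transmission.
\emph{IEEE Transactions on Information Theory}, 42(6):1737--1744, 1996.

\bibitem[Babaioff et~al.(2007)]{BIK07}
M.~Babaioff, N.~Immorlica, and R.~Kleinberg.
Matroids, secretary problems, and online mechanisms.
In \emph{SODA}, 2007.

\bibitem[Chen et~al.(2024)]{CST24}
L.~Chen, N.~Sun, and Z.~G. Tang.
Setting targets is all you need: Improved order competitive ratio for online selection.
arXiv:2406.15192, 2024.

\bibitem[Ezra et~al.(2023)]{EFGT23}
T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang.
``Who is next in line?'' On the significance of knowing the arrival order in Bayesian online settings.
In \emph{SODA}, pages 3759--3776, 2023.

\bibitem[Ezra and Garbuz(2023)]{EG23}
T.~Ezra and T.~Garbuz.
The importance of knowing the arrival order in combinatorial Bayesian settings.
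arXiv:2307.02610, 2023.

\bibitem[Krengel and Sucheston(1977)]{KS77}
U.~Krengel and L.~Sucheston.
Semiamarts and finite values.
\emph{Bulletin of the American Mathematical Society}, 83(4):745--747, 1977.

\bibitem[Niazadeh et~al.(2018)]{NSS18}
R.~Niazadeh, A.~Saberi, and A.~Shameli.
Prophet inequalities vs.\ approximating optimum online.
In \emph{WINE}, 2018.

\bibitem[Papadimitriou et~al.(2021)]{PPSW21}
C.~Papadimitriou, T.~Pollner, A.~Saberi, and D.~Wajc.
Online stochastic max-weight bipartite matching: Beyond prophet inequalities.
In \emph{EC}, 2021.

\bibitem[Rubinstein(2016)]{Rub16}
A.~Rubinstein.
Beyond matroids: Secretary problem and prophet inequality with general constraints.
In \emph{STOC}, 2016.

\bibitem[Rubinstein and Singla(2026)]{RS26}
A.~Rubinstein and S.~Singla.
Secretary, prophet, and stochastic probing via big-decisions-first.
arXiv:2604.00437, 2026.

\bibitem[Samuel-Cahn(1984)]{SC84}
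E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{The Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem[Schulman(1996)]{Sch96}
L.~J. Schulman.
Coding for interactive communication.
\emph{IEEE Transactions on Information Theory}, 42(6):1745--1756, 1996.

\bibitem[Sun et~al.(2025)]{STW25}
E.~Sun, Z.~G. Tang, and Y.~Wang.
Online stochastic matching with unknown arrival order: Beating $0.5$ against the online optimum.
arXiv:2503.19456, 2025.

\bibitem[Zhang(2026)]{Zha26}
H.~Zhang.
Tight bounds for downward-closed prophet and secretary problems.
arXiv:2611.16880, 2026.

\bibitem[Zhang and Zhang(2026)]{ZZ26}
H.~Zhang and Y.~Zhang.
Optimal prophet inequality for unions of easy systems.
arXiv:2611.35467, 2026.

\end{thebibliography}

\end{document}
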